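\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R} \newcommand{\Z}{\mathbb Z}
\newcommand{\XX}{\widetilde X}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\stsys}{stsys}
\DeclareMathOperator{\confsys}{confsys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\cuplength}{cuplength}
\numberwithin{equation}{section}

\begin{document}

\title[Conformal inequalities for arbitrary Betti number]
{Conformal Loewner-type inequalities for arbitrary first Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bangert, Croke, Ivanov and Katz bounded the conformal $1$-systole of an
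$n$-manifold of real cuplength $n$ whose first Betti number $b$ equals $n$.
We remove the hypothesis on $b$. The $n$-th power of the conformal systole is
at most $C_n(\log b)^{n-1}$, which extends the Buser--Sarnak bound to all
dimensions. For $p>n$, the $L^p$-systole at unit volume has a bound independent
of $b$, while for $p<n$ it is unbounded. We deduce both bounds from
inequalities for the extremal length of free homotopy classes in essential
manifolds. These strengthen Gromov's systolic inequality, and their order of
growth is optimal in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and some results}

Let $(X,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$, and
let $b=b_1(X)$. The norm $\|\alpha\|_p^*$ of a class $\alpha\in H^1(X,\R)$ is
the infimum of the $L^p$-norms $|\omega|_p$ of the closed forms representing
it. Let $\|\;\|_p$ be the dual norm on $H_1(X,\R)$, and set
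\[
\lambda_1^{(p)}(g)=\min\{\|v\|_p : 0\ne v\in H_1(X,\Z)_\R\}.
\]
For $p=\infty$ this is the stable systole $\stsys_1(g)$. For $p=n$ it is the
conformal systole $\confsys_1(g)$. At unit volume, $\lambda_1^{(p)}$ is
nonincreasing in $p$, so that upper bounds become stronger as $p$ decreases.
The following result \cite[Theorem~1.2]{BCIK} is the conformal form of an
inequality of Gromov \cite{Gr3}. Its proof rests on a construction of Burago
and Ivanov \cite{BI}.

\begin{theorem}[Bangert, Croke, Ivanov, Katz]\label{old}
If $X$ is orientable and $n=b=\cuplength_\R(X)$, then
\[
\deg(\mathcal A_X)\,\confsys_1(g)^n\le\gamma_n^{n/2}.
\]
Here $\mathcal A_X$ is the Abel--Jacobi map and $\gamma_n$ is the Hermite
constant.
\end{theorem}

The paper \cite{BCIK} goes on to treat the range $b<n$. We treat the remaining
range $b>n$. Throughout, $C_n$ depends only on $n$.

\begin{theorem}\label{main}
If $\cuplength_\R(X)=n$, then every metric $g$ on $X$ satisfies
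\begin{equation}\label{eqmain}
\confsys_1(g)^n\le C_n(\log b)^{n-1}.
\end{equation}
\end{theorem}

As soon as $p$ exceeds $n$, the Betti number disappears.

\begin{theorem}\label{mainp}
If $\cuplength_\R(X)=n$ and $n<p<\infty$, then every metric $g$ of unit volume
on $X$ satisfies
\begin{equation}\label{eqmainp}
\lambda_1^{(p)}(g)^n\le C_n\Big(\frac p{p-n}\Big)^{n-1}.
\end{equation}
\end{theorem}

For $p<n$ there is no upper bound on any manifold with $b>0$; see
Section~\ref{optimal}. Thus the whole range of exponents is accounted for.

Two cases were known. The first is $p=\infty$, where Gromov proved a bound
independent of $b$ \cite[3.C.1]{Gr2}. The second is $n=p=2$, where
\eqref{eqmain} is due to Buser and Sarnak \cite[(1.13)]{BS}, who also showed
that $\log b$ is the correct order; see \cite{BPS} for further developments.
Their proof uses uniformization and the collar lemma. In higher dimensions one
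has the lattice arguments of Gromov \cite[7.4]{Gr1} and of Bangert and Katz
\cite{BK}, see also \cite{HK}. They give
$\stsys_1^n\le C_n(b\log b)^{n-1}\vol$, and they adapt to conformal norms, but
the resulting bounds are polynomial in $b$. We know of no earlier bound on the
conformal $1$-systole for $n\geq3$ that is better than polynomial.

We do not determine the best constants $C_n$. The sharp constant of
Theorem~\ref{old} does persist for one class of manifolds with $b>n$, by a
small modification of the original proof.

\begin{proposition}\label{decomp}
Let $X$ be oriented. Suppose that the class
$(\mathcal A_X)_*[X]\in\Lambda^nH_1(X,\Z)_\R$ is nonzero and decomposable, and
is $d$ times a primitive element, $d\ge1$. Then
$d\,\confsys_1(g)^n\le\gamma_n^{n/2}$. This applies whenever
$\cuplength_\R(X)=n$ and $b\le n+1$.
\end{proposition}

In Section~\ref{theorems} we state two inequalities for general coverings,
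which imply Theorems~\ref{main} and~\ref{mainp}. In Sections~\ref{graphs} and
\ref{sobolev} we construct a weight on $X$ satisfying a Sobolev inequality.
Section~\ref{cutting} contains the main tool, a cutoff along $L$ functions at
once whose cost depends only on $\log L$. Section~\ref{concentration} provides
a set on which all functions of bounded energy are nearly constant. The
theorems are proved in Sections~\ref{proofA}--\ref{proofs}, and their
optimality is discussed in Section~\ref{optimal}.

\section{Essential coverings and the theorems}\label{theorems}

Let $\XX\to X$ be a connected regular covering with deck group $\Gamma$.
Functions and measures on $X$ are lifted to $\XX$ without change of notation.

\begin{definition}
The covering is \emph{essential} if $X$ is not a union of $n$ open sets over
each of which the covering is trivial.
\end{definition}

There are two standard examples.
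\begin{enumerate}
\item If $\cuplength_\R(X)=n$, the maximal free abelian cover is essential.
Indeed, $H^1(X,\R)$ restricts to zero on any open set over which this cover is
trivial. If $n$ such sets covered $X$, all $n$-fold products would vanish.
\item If $X$ is essential in the sense of \cite{Gr1}, its universal cover is
essential. Otherwise a partition of unity would give an equivariant map from
$\XX$ to the $n$-fold join of $\Gamma$, and the classifying map would factor
through a complex of dimension $n-1$.
\end{enumerate}

A \emph{density} is a positive continuous function $\tau$ on $X$. Let $d_\tau$
be the distance on $\XX$ defined by $\tau^2g$. The function $u=d_\tau(x,\cdot)$
is Lipschitz, and $|du|\le\tau$ almost everywhere. For $h\in\Gamma$, set
\[
\ell_p(h)=\sup_{|\tau|_p\le1}\ \inf_{x\in\XX}d_\tau(x,hx).
\]
The number $\ell_n(h)^n$ is a conformal invariant. It is the extremal length,
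taken over continuous densities, of the family of loops determined by $h$. Let
$\sys(g)$ be the least distance between distinct points of a $\Gamma$-orbit.

\begin{theorem}\label{A}
Let $\XX\to X$ be essential. Then some $h\ne1$ satisfies
\[
\ell_n(h)^n\le C_n\log^{n-1}\Big(2+\frac{\vol(g)}{\sys(g)^n}\Big).
\]
\end{theorem}

\begin{theorem}\label{B}
Let $\XX\to X$ be essential, let $\vol(g)=1$, and let $n<p<\infty$. Then there
are $h\ne1$ and $x\in\XX$ such that, for every density $\tau$,
\[
d_\tau(x,hx)\le C_n\Big(\frac p{p-n}\Big)^{\frac{n-1}n}|\tau|_p .
\]
\end{theorem}

The choice $\tau=1$ in Theorem~\ref{B} gives Gromov's systolic inequality
\cite{Gr1}. The point of both theorems is that one class $h$ serves for all
densities. In both, the order of growth is optimal for every $n$
(Proposition~\ref{hyp}).

From now on we write $q=n/(n-1)$. The letters $c,C,C_0,C_1,\dots$ denote
positive constants depending only on $n$. Until the end of
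Section~\ref{proofB}, the covering is assumed essential.

\section{Existence of isoperimetric weights on graphs}\label{graphs}

Consider a covering of a finite graph with vertex set $V$. Call $K\subset V$
\emph{trivial} if the covering has a section over the subgraph induced on $K$.
Let $\partial K$ be the set of vertices outside $K$ that have a neighbor in
$K$. For a function $a$ on $V$, write $a(K)=\sum_{x\in K}a(x)$.

The hypothesis of the next lemma is the combinatorial essentiality of
Avvakumov, Balitskiy, Hubard and Karasev \cite{ABHK}. The exchange step in the
proof is that of Papasoglu \cite{Pa}, cf.\ \cite{Gu,Na}, and the last step
follows the Gagliardo--Nirenberg proof of the Sobolev inequality.

\begin{lemma}\label{graph}
Let $k\ge1$, and suppose that $V$ is not a union of $k$ trivial sets. Then there
is a nonzero function $a:V\to[0,\infty)$ such that every trivial $K$ satisfies
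\[
\|a\|_{\ell^{k/(k-1)}(K)}\le a(\partial K).
\]
For $k=1$ the norm is the supremum norm.
\end{lemma}

\begin{proof}
For $k=1$, let $a$ be the indicator function of a connected component that is
not trivial. If a trivial set $K$ meets this component, then so does
$\partial K$.

Let $k\ge2$, and let $\mathcal R$ be the family of sets $R\subset V$ with trivial
complement. No $R\in\mathcal R$ is a union of $k-1$ trivial sets. By induction,
applied to the subgraph induced on $R$, there is a nonzero $a_R\ge0$ supported
in $R$ with
\[
\|a_R\|_{\ell^{(k-1)/(k-2)}(K)}\le a_R(\partial K)
\quad\text{for all trivial }K\subset V.
\]
We use Nash's theorem on symmetric equilibria \cite{Nash}: for each real square
matrix $M$ there is a probability vector $\lambda$ supported on the indices $i$
that minimize $(M\lambda)_i$. Apply it to $M_{R,R'}=a_{R'}(R)$, and set
$a=\sum\lambda_Ra_R$. Then every $R$ with $\lambda_R>0$ minimizes $a(R)$ over
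$\mathcal R$.

Let $K$ be trivial and $\lambda_R>0$. The complement of
$(R\setminus K)\cup\partial K$ is the disjoint union of $K$ and a subset of
$V\setminus R$, with no edge between the two. Hence it is trivial, and
minimality gives $a(R\cap K)\le a(\partial K)$. By H\"older's inequality,
\[
\sum_Ka^{\frac k{k-1}}
=\sum_R\lambda_R\sum_{K\cap R}a_R\,a^{\frac1{k-1}}
\le\sum_R\lambda_R\,a_R(\partial K)\,a(K\cap R)^{\frac1{k-1}}
\le a(\partial K)^{\frac k{k-1}}.\qedhere
\]
\end{proof}

\section{The Sobolev inequality}\label{sobolev}

Call a measurable subset of $\XX$ \emph{simple} if it projects injectively to
$X$. Call a function $\psi:\XX\to[0,1]$ \emph{admissible} if it has bounded
variation and vanishes outside a bounded simple set. Given a bounded Borel
function $w\ge0$ on $X$, we write
\[
m=w^q\,d\vol,\qquad I(\psi)=\int w\,d|D\psi|,\qquad P(E)=I(1_E).
\]
Thus $I(\psi)=\int w|d\psi|$ when $\psi$ is Lipschitz. Integrals with no
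indicated measure are taken with respect to $\vol$. We use the coarea formula,
the product rule and the relative isoperimetric inequality in balls for
functions of bounded variation \cite[Chapter~3]{AFP}.

\begin{proposition}\label{weight}
There is a weight $w$ with $m(X)=1$ such that every admissible $\psi$ satisfies
\begin{equation}\label{sob}
\|\psi\|_{L^q(m)}\le C_0\,I(\psi),
\end{equation}
where $C_0\geq1$.
\end{proposition}

\begin{proof}
Choose $\epsilon$ so small that on all balls of radius $10\epsilon$ the
exponential map of $X$ is $2$-bilipschitz. Let $V$ be a maximal
$\epsilon$-separated subset of $X$, and let $\widetilde V\subset\XX$ be its
preimage. Joining points at distance less than $2\epsilon$ gives a covering of
graphs. Put $B_x=B(x,\epsilon)$ and $B_x^*=B(x,3\epsilon)$. A section over
$K\subset V$ extends to a section of $\XX\to X$ over $\bigcup_{x\in K}B_x$. Hence
$V$ is not a union of $n$ trivial sets. Take $a$ from Lemma~\ref{graph} with
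$k=n$, scaled so that $w=\sum_{x\in V}a(x)1_{B_x^*}$ satisfies $m(X)=1$.

Let $E\subset\XX$ be a bounded simple set of finite perimeter. Call
$x\in\widetilde V$ \emph{full} if $E$ occupies more than half the volume of
$B_x$. Since $E$ is simple, the full vertices project injectively to $V$. Let
$\widetilde K$ consist of the full vertices all of whose neighbors are full.
Its projection $K$ is trivial, and $a(\partial K)\le a(\partial\widetilde K)$.

If $x\notin\widetilde K$, then $\vol(B_x^*\setminus E)\ge c\epsilon^n$. The
relative isoperimetric inequality then gives
\[
\vol(E\cap B_x^*)^{1/q}\le C\Per(E;B_x^*).
\]
If $x\in\partial\widetilde K$, then $x$ is also full, so that
$\epsilon^{n-1}\le C\Per(E;B_x^*)$. The balls $B_x^*$ have multiplicity at most
$C$. Therefore
\begin{align*}
m(E)^{1/q}
&\le C\epsilon^{n-1}\|a\|_{\ell^q(K)}
+\sum_{x\notin\widetilde K}a(x)\vol(E\cap B_x^*)^{1/q}\\
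&\le C\epsilon^{n-1}a(\partial\widetilde K)
+C\sum_{x\notin\widetilde K}a(x)\Per(E;B_x^*)\le C\,P(E).
\end{align*}
Now apply this to the sets $\{\psi>t\}$, and use Minkowski's inequality and the
coarea formula.
\end{proof}

We fix this weight. If $\Omega$ is simple, then $m(\Omega)\le1$, and
$\|\tau\|_{L^n(\Omega)}\le|\tau|_n$ for every density $\tau$. By H\"older's
inequality and \eqref{sob}, admissible functions satisfy
\begin{equation}\label{hardy}
\int w\,\psi\,|f|\le C_0\,\|f\|_{L^n(\{\psi>0\})}\,I(\psi)
\end{equation}
for all measurable $f$.

\section{Cutting off along many functions at once}\label{cutting}

The maximum of $L$ functions of $n$-energy $1$ may have $n$-energy $L$. We avoid
this loss by using the familiar smooth maximum $\log\sum e^{\theta_j}$. It
turns out to preserve inequalities such as \eqref{hardy}, with constants
independent of the number of functions. The exponent $1/q$ below arises in the
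same way as in the Moser--Trudinger inequality \cite{Mo}.

\begin{lemma}\label{cut}
Let $\Omega\subset\XX$ be simple, let $L\ge2$, and let $s\ge C_1(\log L)^{1/q}$.
Suppose we are given at most $L$ Lipschitz functions $u_j$ on $\XX$ with
$\|du_j\|_{L^n(\Omega)}\le1$. Then there is a Lipschitz function
$\chi:\XX\to[0,1]$ such that:
\begin{enumerate}
\item $\chi=1$ where all $u_j\le0$, and $\chi=0$ where some $u_j\ge s$;
\item for each compactly supported Lipschitz $\phi:\XX\to[0,1]$ with
$\{\phi\chi>0\}\subset\Omega$, we have
\begin{equation}\label{eqcut}
I(\phi\chi)\le2\int w\,\chi\,|d\phi|+\frac1L .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\le L$ be the number of functions. If $K=0$, take $\chi=1$. Otherwise put
$T=\lceil10\log L\rceil$, and choose $C_1$ so that $s\ge40C_0T^{1/q}$.

Divide $[0,s]$ into $2T$ equal intervals. For each $j$ we can select $T$ of them
whose interiors $J$ satisfy
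\[
\int_{\Omega\cap u_j^{-1}(J)}|du_j|^n\le1/T .
\]
Let $\theta_j$ be the continuous function of $u_j$ that vanishes for $u_j\le0$,
increases linearly by $1$ across each selected interval, and is constant on the
remaining intervals and on $[s,\infty)$. Then $\theta_j=T$ where $u_j\ge s$.
Moreover, for every integer $k$,
\[
\|d\theta_j\|_{L^n(\Omega\cap\{|\theta_j-k|<1\})}
\le\frac{2T}s\Big(\frac2T\Big)^{1/n}\le\frac1{10C_0},
\qquad \|d\theta_j\|_{L^n(\Omega)}\le T.
\]

Let $\psi$ be an admissible Lipschitz function vanishing outside $\Omega$. The
functions $t_k=(1-|\theta_j-k|)_+$ satisfy $\sum_kt_k=1$ and
$\sum_k|dt_k|\le2|d\theta_j|$. Applying \eqref{hardy} to each $\psi t_k$ and
summing, we get
\[
\int w\psi|d\theta_j|\le\frac1{10}\sum_kI(\psi t_k)
\le\frac1{10}\Big(I(\psi)+2\int w\psi|d\theta_j|\Big).
\]
Hence
\begin{equation}\label{one}
\int w\psi|d\theta_j|\le I(\psi)/8.
\end{equation}
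Next, set
\[
Z=\frac1K\sum_je^{\theta_j}\ge1,\qquad
\pi_j=\frac{e^{\theta_j}}{KZ},\qquad \Theta=\sum_j\pi_j|d\theta_j|.
\]
Then $\sum\pi_j=1$, $|d\log Z|\le\Theta$ and $\sum|d\pi_j|\le2\Theta$. Apply
\eqref{one} to $\psi\pi_j$ and sum over $j$. This gives
$\int w\psi\Theta\le\frac18\big(I(\psi)+2\int w\psi\Theta\big)$, that is,
\begin{equation}\label{many}
\int w\psi\,\Theta\le I(\psi)/6.
\end{equation}

Let $\zeta=Le^{-T}\le1/2$, and define $\chi=(Z^{-1}-\zeta)_+/(1-\zeta)$. Then (1)
holds, and $|d\chi|\le(\chi+2\zeta)\Theta\,1_{\{\chi>0\}}$ almost everywhere.
Since $m(\Omega)\le1$, we have
$\int_\Omega w\Theta\le\|\Theta\|_{L^n(\Omega)}\le LT$. By \eqref{many} with
$\psi=\phi\chi$,
\[
I(\phi\chi)\le\int w\chi|d\phi|+\tfrac16I(\phi\chi)+2L^2Te^{-T}.
\]
Finally $Te^{-T}\le e^{-T/2}\le L^{-5}$ and $4L^{-3}\le L^{-1}$, so
\eqref{eqcut} follows.
\end{proof}

\section{Heavy balls and concentration}\label{concentration}

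The first lemma says that a function with small $I(\psi)$ carries little mass in
light balls. Here $B_\tau(x,r)$ is the open ball for the metric $\tau^2g$.

\begin{lemma}\label{heavy}
Let $\tau$ be a density, let $\psi$ be admissible, and put $\mu=\psi^qm$. Then
\begin{equation}\label{eqheavy}
\int\mu(B_\tau(x,1))^{-1/n}\,d\mu(x)\le C\big(I(\psi)+|\tau|_n^n\big).
\end{equation}
If $\sys(g)>2$, the same inequality holds on $X$ itself, with $\psi=1$ and
$\tau=1$.
\end{lemma}

\begin{proof}
The measure $\mu$ has mass at most $1$. For $0<r\le1$, put
\[
V_r(x)=\mu(B_\tau(x,r)),\qquad F(r)=\int V_r^{-1/n}d\mu .
\]
The support of $\mu$ can be divided into $O(r^{-n})$ Borel sets of diameter less
than $r$, and each contributes at most $1$ to $F(r)$. Thus
$F^*=\sup_{r\le1}r^nF(r)$ is finite.

Fix $r$ and $\eta>0$. Define
\[
k_y=\Big(1-\frac{2d_\tau(y,\cdot)}r\Big)_+^{nq},\qquad
Z=\int k_y\,d\mu(y),\qquad \pi_y=\frac{k_y}{Z+\eta}.
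\]
We have $Z\ge2^{-nq}V_{r/4}$. H\"older's inequality gives
$\int|dk_y|\,d\mu(y)\le C\tau r^{-1}Z^{1-1/(nq)}$, and so
\[
\int|d\pi_y|\,d\mu(y)\le C\tau r^{-1}V_{r/4}^{-1/(nq)}.
\]
The function $\pi_y$ vanishes outside $B_\tau(y,r/2)$, and on this ball
$V_r\ge V_{r/2}(y)$. By H\"older's inequality and \eqref{sob},
\[
\int\pi_yV_r^{-1/n}d\mu\le\|\psi\pi_y\|_{L^q(m)}\le C_0\,I(\psi\pi_y).
\]
In the second case of the lemma, \eqref{sob} applies because $\pi_y$ lifts to an
admissible function. Integrate against $d\mu(y)$, use the product rule, and let
$\eta\to0$. We obtain
\[
F(r)\le C_0I(\psi)+\frac Cr\int w\psi\,\tau\,V_{r/4}^{-1/(nq)}
\le C_0I(\psi)+\frac Cr|\tau|_n\,F(r/4)^{1/q}.
\]
Since $r^{n-1}=(r^n)^{1/q}$, it follows that
$F^*\le C_0I(\psi)+C|\tau|_n(F^*)^{1/q}$. Young's inequality now gives
\eqref{eqheavy}.
\end{proof}

In the rest of this section and in the next, we scale $g$ so that $\sys(g)=30$,
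and we put $N=2+\vol(g)$. As $N\ge2$, constants can be absorbed into powers of
$N$.

\begin{lemma}\label{seed}
For each $L\ge N$ there is a set $A$, contained in a ball $B(x_0,2)\subset\XX$,
such that:
\begin{enumerate}
\item $m(A)\ge N^{-C_2}$;
\item for each density with $|\tau|_n\le1$, there is $x\in\XX$ with
\[
m\big(A\setminus B_\tau(x,C_2(\log L)^{1/q})\big)\le1/L.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We take $A$ to be nearly extremal for a Cheeger-type ratio. By the second case of
Lemma~\ref{heavy}, some $x_0\in\XX$ has $m(B(x_0,1))\ge N^{-C}$. By the coarea
formula, some $r\in(1,2)$ has $P(B(x_0,r))\le N$. Let $\kappa=1-\frac1{2n}$, and
let $\lambda$ be the infimum of $P(E)/m(E)^\kappa$ over the sets
$E\subset B(x_0,2)$ of finite perimeter with $m(E)>0$. Then $\lambda\le N^C$.

Choose such a set $A$ with $P(A)\le(\lambda+\eta)m(A)^\kappa$, where
$\eta\in(0,1]$ will be fixed below. Since $\kappa-1/q=1/(2n)$, inequality
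\eqref{sob} gives
\begin{equation}\label{size}
m(A)\ge N^{-C},\qquad P(A)\le N^C,
\end{equation}
with $C$ independent of $\eta$. This proves (1). Combining \eqref{size} with
Lemma~\ref{heavy} for $\psi=1_A$, we find for each $\tau$ with $|\tau|_n\le1$ a
point $x$ such that
\begin{equation}\label{center}
m(A\cap B_\tau(x,1))\ge N^{-C_3}.
\end{equation}
Fix an integer $k_0\le C\log L$ with $2^{1-k_0}<\min\{L^{-1},N^{-C_3}\}$.

Let $E\subset A$ have finite perimeter and $m(E)\le m(A)/2$. Concavity gives
$m(A)^\kappa-m(A\setminus E)^\kappa\le\kappa\,m(E)^\kappa$. Hence
\[
P(A)-P(A\setminus E)\le\eta+\kappa\lambda\,m(E)^\kappa\le\eta+\kappa P(E).
\]
Together with \eqref{sob}, this yields
\begin{equation}\label{relative}
m(E)^{1/q}\le2nC_0\big(P(E)+P(A\setminus E)-P(A)+\eta\big).
\end{equation}

Let $u$ be Lipschitz with $\|du\|_{L^n(A)}\le1$. Put $E_t=A\cap\{u>t\}$. For
$k\ge1$, let $t_k$ be the least $t$ with $m(E_t)\le2^{-k}m(A)$, and let
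$\epsilon_k$ be the $L^n$-norm of $du$ on $A\cap\{t_k<u<t_{k+1}\}$. Suppose that
$t_k<t_{k+1}$. Let $f$ be the function of $u$ that rises linearly from $0$ to $1$
on $[t_k,t_{k+1}]$ and is constant on either side. By the coarea formula, the
mean of $P(E_t)+P(A\setminus E_t)$ over this interval is
\[
I(1_Af)+I(1_A(1-f))\le P(A)+2\int_Aw|df|.
\]
Averaging \eqref{relative} over the interval and applying H\"older's inequality,
we get
\[
\big(2^{-k-1}m(A)\big)^{1/q}
\le C\eta+C\big(2^{-k}m(A)\big)^{1/q}\frac{\epsilon_k}{t_{k+1}-t_k}.
\]
By \eqref{size}, we can fix $\eta$ in advance so that $C\eta$ is at most half the
left-hand side for all $k\le k_0$. Then $t_{k+1}-t_k\le C\epsilon_k$ for these
$k$. As $\sum\epsilon_k^n\le1$, we conclude that $t_{k_0}-t_1\le Ck_0^{1/q}$.
Apply this to both $u$ and $-u$. If $\bar u$ is an $m$-median of $u$ on $A$, then
\[
m\big(A\cap\{|u-\bar u|>Ck_0^{1/q}\}\big)\le2^{1-k_0}.
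\]
Now take $u=d_\tau(x,\cdot)$, with $x$ as in \eqref{center}. The set
$A\cap\{u<1\}$ has measure greater than $2^{1-k_0}$. Hence
$\bar u\le1+Ck_0^{1/q}$, and (2) follows.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{proofA}

Let $M=\lceil N^{C_4}\rceil$, where $C_4\geq C_2+2$ will be fixed at the end. Put
\[
L=M^4,\qquad s=\max\{C_1,C_2\}(\log L)^{1/q}.
\]
Take $A\subset B(x_0,2)$ from Lemma~\ref{seed}, so that $m(A)\ge4/M$. Since
$s\le C(\log N)^{1/q}$, it suffices to show that $\ell_n(h)\le4s$ for some
$h\ne1$. Suppose this is false. We will construct an admissible function that
equals $1$ on most of $A$ and violates \eqref{sob}.

For each $h\ne1$ there is a density $\tau_h$ with $|\tau_h|_n\le1$ and
$d_{\tau_h}(x,hx)>4s$ for all $x$. Let $x_h$ be the center given by
Lemma~\ref{seed} for $\tau_h$, and set $u_h=d_{\tau_h}(x_h,\cdot)-s$. Then
\begin{equation}\label{onA}
m(A\cap\{u_h>0\})\le1/L.
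\end{equation}
The set $\{u_h<s\}$ is a $d_{\tau_h}$-ball of radius $2s$, so it never contains
both $x$ and $hx$. For finite $F\subset\Gamma\setminus\{1\}$, put
\[
D_F=\bigcap_{h\in F}\{u_h<s\}.
\]
All balls below are open balls of the metric $g$. If $B,B'$ are balls of radius
at most $7$, then at most one $h\in\Gamma$ has $hB\cap B'\neq\emptyset$, because
$\sys(g)=30$. Consequently:
\begin{itemize}
\item[$(*)$] if $U$ is a union of at most $M$ balls of radius at most $7$, then
$U\cap D_F$ is simple for some $F$ with $|F|\le M^2$.
\end{itemize}

\medskip\noindent\emph{Step 1: heavy points.} Call $y\in\XX$ \emph{heavy} if
\[
m(B(y,3)\cap D_F)>1/M\quad\text{for all $F$ with }|F|\le M^2.
\]
By \eqref{onA}, the point $x_0$ is heavy. Simple sets have measure at most $1$.
So by $(*)$ there cannot be $M$ heavy points with disjoint $3$-balls. Let $Q$ be a
maximal set of heavy points with disjoint $3$-balls and with $x_0\in Q$. Then
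$|Q|<M$, and the shell
\[
\Sigma=\{x: 6\le\dist(x,Q)\le7\}
\]
contains no heavy point. Let $\phi=\min\{1,(7-\dist(\cdot,Q))_+\}$. By $(*)$,
there is $F_0$ with $|F_0|\le M^2$ such that $\Omega=\{\phi>0\}\cap D_{F_0}$ is
simple.

\medskip\noindent\emph{Step 2: thinning the shell.} Among the points $y\in\Sigma$
with $m(B(y,1)\cap\Omega)>1/M$, choose a maximal set $Q'$ with disjoint unit
balls. Then $|Q'|<M$. No $y\in Q'$ is heavy, so there is $F_y$ with
$|F_y|\le M^2$ and $m(B(y,3)\cap D_{F_y})\le1/M$. Let $F$ be the union of $F_0$
and the sets $F_y$. Then $|F|\le M^3$, and
\begin{equation}\label{light}
m(B(x,1)\cap\Omega\cap D_F)\le1/M\quad\text{for all }x\in\Sigma.
\end{equation}
Indeed, either $m(B(x,1)\cap\Omega)\le1/M$, or $B(x,1)\subset B(y,3)$ for some
$y\in Q'$.

\medskip\noindent\emph{Step 3: the contradiction.} Apply Lemma~\ref{cut} to
$\Omega$ and the functions $u_h$, $h\in F$. The resulting function $\chi$
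satisfies $\{\phi\chi>0\}\subset\Omega\cap D_F$. Since $d\phi=0$ almost everywhere
on $\{\phi=0\}$, inequality \eqref{eqcut} gives
\[
I(\phi\chi)\le2\int_\Omega w+1\le3N.
\]
Let $\mu=(\phi\chi)^qm$. Lemma~\ref{heavy} with $\tau=1$, together with
\eqref{light}, shows that $\mu(\Sigma)\le CNM^{-1/n}$. Now apply \eqref{eqcut}
again, this time to $\phi^2$:
\[
I(\phi^2\chi)\le4\int_\Sigma w\,\phi\chi+\frac1L
\le4N^{1/n}\mu(\Sigma)^{1/q}+\frac1L\le CNM^{-1/(nq)}.
\]
On the other hand, by \eqref{onA} the function $\phi^2\chi$ equals $1$ on a
subset of $A$ of measure at least $m(A)-M^3/L\ge m(A)/2$. Thus \eqref{sob} gives
\[
\big(N^{-C_2}/2\big)^{1/q}\le CNM^{-1/(nq)}.
\]
The constants here do not depend on $C_4$. For $C_4$ large the inequality is
false, which proves the theorem. \qed

\section{Proof of Theorem \ref{B}}\label{proofB}

Now $\vol(g)=1$. Put $\beta=\frac1n-\frac1p$, and define
\[
D(x,y)=\sup_{|\tau|_p\le1}d_\tau(x,y),\qquad x,y\in\XX.
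\]
We have $D\ge\dist$. Morrey's inequality, applied to $d_\tau(x,\cdot)$, gives
$D\le C(g,p)\dist^{1-n/p}$ for nearby points. Hence $D$ is a proper
$\Gamma$-invariant metric inducing the topology of $\XX$. In this section, balls
are open balls for $D$, or for the quotient metric on $X$.

Suppose that $D(x,hx)>S$ for all $x$ and all $h\ne1$. Then balls of radius $S/2$
in $\XX$ are simple. We must derive a contradiction when $S=C\beta^{-1/q}$ with
$C$ large. For a Lipschitz function $f:X\to[0,1]$, write
\[
[f]=\|f\|_{L^q(m)}+\int_Xw|df|.
\]

\begin{lemma}\label{step}
Let $M\ge7C_0$ and $0<\nu\le1$, and let
\[
C_1\nu^\beta(6\log M)^{1/q}\le r\le S/14 .
\]
Suppose that $[f]\le M^{-6}$, and that $\{f<1\}$ is covered by at most $M^2$ balls
of radius $r$. Then there is a Lipschitz $f':X\to[0,1]$ with $[f']\le M^{-3}$ such
that $\{f'<1\}$ is covered by fewer than $1/\nu$ balls of radius $13r$.
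\end{lemma}

\begin{proof}
Let $Y$ be the set of centers, and let $\widetilde Y\subset\XX$ be its preimage.
Call $y\in Y$ \emph{thin} if $\vol B(y,6r)\le\nu$.

Fix a thin $y$ and a lift $\tilde y$, and let $\Omega=B(\tilde y,6r)$. There are at
most $M^2$ points $z\in\widetilde Y$ with $4r<D(\tilde y,z)<7r$. For each of them,
choose a density $\tau_z$ with $|\tau_z|_p\le1$ and $d_{\tau_z}(\tilde y,z)>3r$.
The function $u_z=d_{\tau_z}(\tilde y,\cdot)-r$ is nonpositive on $B(\tilde y,r)$
and at least $r$ on $B(z,r)$. By H\"older's inequality,
$\|du_z\|_{L^n(\Omega)}\le\nu^\beta$. Apply Lemma~\ref{cut} to the functions
$\nu^{-\beta}u_z$, with $s=\nu^{-\beta}r$ and $L=M^6$. The resulting $\chi$ equals
$1$ on $B(\tilde y,r)$ and vanishes on each $B(z,r)$. In particular,
\[
\chi\cdot(1-f)=0\quad\text{where }5r\le D(\tilde y,\cdot)\le6r .
\]
Let $\phi_0:\XX\to[0,1]$ be smooth, compactly supported in $\Omega$, and equal to
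$1$ on $B(\tilde y,5r)$. Then $\phi=\phi_0(1-f)$ satisfies
$\chi|d\phi|\le1_\Omega|df|$. By \eqref{eqcut}, $I(\phi\chi)\le3M^{-6}$. So
$\phi\chi$ descends to a function $\psi_y$ on $X$ that equals $1-f$ on $B(y,r)$,
and by \eqref{sob} we have $[\psi_y]\le6C_0M^{-6}$.

Set $f'=\min\{1,f+\sum_{y\text{ thin}}\psi_y\}$. Then
$[f']\le7C_0M^{-4}\le M^{-3}$. The set $\{f'<1\}$ is covered by the balls $B(y,r)$
with $y$ not thin. Among these $y$, a maximal family with disjoint $6r$-balls has
fewer than $1/\nu$ members. The $13r$-balls about its members cover $\{f'<1\}$.
\end{proof}

Put
\[
M_0=7C_0e^{1/\beta},\qquad M_k=M_0^{2^k},\qquad r_k=13^{-k}S/2.
\]
Let $\mathcal P_k$ be the statement that some $f$ has $[f]\le M_k^{-3}$, with
$\{f<1\}$ covered by at most $M_k$ balls of radius $r_k$. The number of
$r_k$-balls needed to cover $X$ grows at most exponentially in $k$. Hence
$\mathcal P_k$ holds for large $k$, with $f=0$.

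For $k\ge1$ we have
\[
M_k^{-\beta}(6\log M_k)^{1/q}\le Ce^{-2^k}2^{k}\beta^{-1/q}.
\]
If $S\beta^{1/q}$ exceeds a suitable constant, then $C_1$ times this quantity is
at most $r_{k+1}$ for all $k\ge1$, and also $C_1(6\log M_0)^{1/q}\le r_1$.
Lemma~\ref{step} with $M=M_k$, $\nu=1/M_k$ and $r=r_{k+1}$ shows that
$\mathcal P_{k+1}$ implies $\mathcal P_k$. Thus $\mathcal P_1$ holds.

Apply the lemma once more, with $M=M_0$, $\nu=1$ and $r=r_1$. We obtain $f'$ with
$[f']<1$ for which $\{f'<1\}$ is empty. This contradicts $m(X)=1$. Since
$1/\beta=np/(p-n)$, the theorem follows. \qed

\section{Proof of Theorems \ref{main}, \ref{mainp} and
Proposition \ref{decomp}}\label{proofs}

Let $\XX$ be the maximal free abelian cover, so that $\Gamma=H_1(X,\Z)_\R$. Then
\begin{equation}\label{compare}
\|v\|_p\le\ell_p(v)\qquad\text{for }v\in\Gamma.
\end{equation}
Indeed, if $\omega$ is closed and $|\omega|_p<1$, then for small $\epsilon>0$ the
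density $\tau=|\omega|+\epsilon$ has $|\tau|_p\le1$. Every path from $x$ to $x+v$
has $\tau$-length at least $|\int_v\omega|$.

\begin{proof}[Proof of Theorem \ref{mainp}]
Combine \eqref{compare} with Theorem~\ref{B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $b\ge n\ge2$, so we may assume that $\confsys_1(g)\ge1$. By Auerbach's
lemma, there are classes $\alpha_1,\dots,\alpha_b$ with $\|\alpha_i\|_n^*=1$ such
that $\|v\|_n\le\sum|\alpha_i(v)|$ for all $v$. Represent them by forms with
$|\omega_i|_n<2$. Choose a smooth positive function $\rho\ge\sum|\omega_i|$ with
$|\rho|_n\le2b$. The metric $\rho^2g$ has volume at most $(2b)^n$, and
$\sys(\rho^2g)\ge\confsys_1(g)\geq1$. Apply Theorem~\ref{A} to this metric, and use
\eqref{compare} and conformal invariance. We get
$\confsys_1(g)^n\le C\log^{n-1}(2+(2b)^n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decomp}]
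We follow \cite{BCIK}. Write $(\mathcal A_X)_*[X]=d\,e_1\wedge\dots\wedge e_n$,
where the $e_i$ generate a sublattice $\Lambda$ of $\Gamma$. Let $W$ be the span
of $\Lambda$, with the restriction of the norm $\|\;\|_n$. By John's theorem, cf.\
\cite{BI}, there is a Euclidean norm $\|\;\|_E\ge\|\;\|_n$ on $W$ of the form
$\|\;\|_E^2=\sum\lambda_iL_i^2$. Here $\lambda_i>0$, $\sum\lambda_i=n$, and the
$L_i$ are linear functionals of dual norm $1$.

Extend each $L_i$ by the Hahn--Banach theorem to a class in $H^1(X,\R)$ of norm
$1$. Represent it by a form with $|\omega_i|_n\le1+\epsilon$. The map
$(\sqrt{\lambda_i}L_i)_i$ embeds $(W,\|\;\|_E)$ isometrically in a Euclidean space.
Project the vector-valued form $(\sqrt{\lambda_i}\,\omega_i)_i$ orthogonally to the
image of $W$, and pull back the volume form of $W$. We obtain an $n$-form on $X$
with integral $\pm d\vol(W/\Lambda)$. By the inequality of arithmetic and
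geometric means and by convexity, its pointwise norm is at most
\[
\Big(\sum\tfrac{\lambda_i}n|\omega_i|^2\Big)^{n/2}
\le\sum\tfrac{\lambda_i}n|\omega_i|^n.
\]
Letting $\epsilon\to0$ gives $d\vol(W/\Lambda)\le1$. The definition of $\gamma_n$
now yields the inequality. For the last assertion, recall that every $n$-vector in
a space of dimension at most $n+1$ is decomposable.
\end{proof}

\section{Optimality}\label{optimal}

\begin{proposition}\label{hyp}
For every $n\ge2$, the exponent $n-1$ in Theorem~\ref{A} and the exponent
$(n-1)/n$ in Theorem~\ref{B} cannot be lowered.
\end{proposition}

\begin{proof}
There are closed hyperbolic $n$-manifolds $X$ of arbitrarily large volume with
$\sys\ge c\log\vol(X)$, where $\XX$ is the universal cover. Congruence covers of an
arithmetic manifold have this property \cite[3.C.6]{Gr2}, \cite{Mu}.

Let $h\ne1$ have translation length $l$. Let $\tau$ be the reciprocal of the
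hyperbolic cosine of the distance in $X$ to the corresponding closed geodesic. In
$\XX$, let $r$ be the distance to the axis of $h$. Then $\tau\ge1/\cosh r$, and
projection to the axis divides lengths by at least $\cosh r$. Hence
$d_\tau(x,hx)\ge l$ for all $x$. For $p\ge n$,
\[
\int_X\tau^p\le\int_X\tau^n
\le Cl\int_0^\infty\frac{\cosh r\,\sinh^{n-2}r}{\cosh^nr}\,dr\le Cl .
\]
Therefore $\ell_p(h)\ge c\,l^{1/q}\ge c(\log\vol(X))^{1/q}$ for all $h\ne1$. The
case $p=n$ proves the first claim. For the second, take $p=n+1/\log\vol(X)$.
Rescaling to unit volume multiplies $\ell_p$ by $\vol(X)^{1/p-1/n}\ge e^{-1}$.
\end{proof}

\begin{remark}
For $n=2$, the homological inequalities also have the optimal order. For
\eqref{eqmain} this follows from the surfaces of \cite{BS}, which have
$\confsys_1^2\ge c\log b$. Give such a surface its Bergman metric of unit area.
Harmonic forms then satisfy $|\omega|_\infty\le\sqrt b\,|\omega|_2$. So for
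$p=2+1/\log b$ we have $|\omega|_p\le C|\omega|_2$, and hence
$(\lambda_1^{(p)})^2\ge c\,p/(p-2)$.
\end{remark}

\begin{remark}
Let $1\le p<n$ and $b>0$. Choose representatives of the classes in $H^1(X,\R)$,
depending linearly on the class, that vanish on a fixed small ball. Inflating the
metric inside this ball makes the volume arbitrarily large, while $\lambda_1^{(p)}$
stays bounded below. Rescaling to unit volume multiplies $\lambda_1^{(p)}$ by
$\vol^{1/p-1/n}$. Thus $\lambda_1^{(p)}$ is unbounded among metrics of unit volume.
\end{remark}

One question is left open. The examples of Proposition~\ref{hyp} concern homotopy
classes, and give no lower bound for the norms of homology classes. For $n\ge3$,
we do not know whether the factor $(\log b)^{n-1}$ in \eqref{eqmain} is attained,
or even whether any dependence on $b$ is needed.

\end{document}
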